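\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Blow up for the wave CMC equation]{An Elementary Proof of Blow Up for the Wave Constant Mean Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note concerns the wave constant mean curvature (CMC) equation
\begin{equation} \label{eq:wave}
-\partial_t^2 u + \Delta u = 2 u_x \wedge u_y, \qquad u(0)=u_0, \quad \partial_t u(0)=u_1,
\end{equation}
for maps $u \colon [0,T) \times \R^2 \to \R^3$, where $\wedge$ is the cross product. Writing $\|\cdot\|$ for the norm of $L^2(\R^2)$, its energy is
$$
E(u_0,u_1) = \frac12 \|u_1\|^2 + \frac12 \|\nabla u_0\|^2 + \frac23 \int_{\R^2} u_0 \cdot \big((u_0)_x \wedge (u_0)_y\big).
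$$
Brezis--Coron \cite{BC} found all stationary solutions of finite energy. The ground states $W$ among them are conformal parametrizations of unit spheres, and have $\|\nabla W\|^2 = 8\pi$ and $E(W,0)=4\pi/3$.

The main result of Chanillo--Yung \cite[Theorem 7]{CY} is that solutions with $E(u_0,u_1)<E(W,0)$ and $\|\nabla u_0\|>\|\nabla W\|$ blow up in finite time. We give a short, self-contained proof of their theorem, in the following quantitative form.

\begin{thm} \label{thm:main}
Let $0<T\le\infty$, and let $u$ be a smooth solution of \eqref{eq:wave} on $[0,T)\times\R^2$ such that each $u(t)$ has compact support. If
$$
E(u_0,u_1) < \frac{4\pi}{3} \quad \text{and} \quad \|\nabla u_0\|^2 > 8\pi,
$$
then $T<\infty$. More precisely, put $\beta = \frac{8\pi}{3} - 2E(u_0,u_1)>0$, and let $\tau$ be the positive root of $\beta\tau^2 + 2\tau\int_{\R^2} u_0\cdot u_1 = \|u_0\|^2$. Then $T \le 4\tau$, and
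\begin{equation} \label{eq:growth}
\|u(t)\|^2 \ge \|u_0\|^2 \Big(1-\frac{t}{4\tau}\Big)^{-4} - \beta (t+\tau)^2, \qquad 0\le t<T.
\end{equation}
\end{thm}

The right side of \eqref{eq:growth} diverges as $t \to 4\tau$. This gives the further assertion of \cite{CY} that the $L^2$ norm cannot stay finite for all time.

The proof in \cite{CY}, like the one of Kenig--Merle \cite{KM} for the focusing wave equation, combines a potential well argument in the manner of Payne--Sattinger \cite{PS} with the concavity method of Levine \cite{L}. We keep this outline. The difficulty lies in finding the exact depth of the well. For this, \cite{CY} uses a cubic Sobolev inequality on $\dot H^1$, obtained from compensated compactness and $\mathcal H^1$--$BMO$ duality, and quotes from Caldiroli--Musina \cite{CM} and \cite{BC} that the ground states are its extremals. The best constant is then computed from the equation for $W$, and a gap lemma keeps $\|\nabla u(t)\|$ away from $\|\nabla W\|$. One could quote instead the isoperimetric inequality for self-intersecting surfaces (see Rad\'o \cite{R} and Wente \cite{W}), but that too leaves the main step to a reference.

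We use none of these results. They are replaced by a direct proof of one fact, Lemma~\ref{lem:main}: a surface enclosing signed volume at least $4\pi/3$ has area at least $4\pi$. We cut the surface by horizontal planes and match its slices with those of the unit ball by a monotone function $g$ of one variable. The lemma then reduces to the inequality $g'+2/\sqrt{g'}\ge 3$. Self-intersections and degenerate points need no attention, because slices enter only through their signed areas. No extremal map or elliptic equation appears. Finally, we follow the enclosed volume in time, rather than $\|\nabla u\|$, so that the lemma applies as it stands and no gap lemma is needed.

The lemma is not new as a statement, being equivalent by scaling to the isoperimetric inequality just mentioned, and the devices combined in its proof are classical. Slicing goes back to Schwarz \cite{S}. Matching volumes and then using the arithmetic-geometric mean inequality is the idea of Knothe \cite{K} and Gromov \cite{G}, applied here in one coordinate only. Topping \cite{T} used the planar isoperimetric inequality on level sets to estimate Jacobians sharply. A volume condition for blow up appears in the work of Huang--Tan--Wang \cite{HTW} on the corresponding heat flow. The auxiliary term $\beta(t+\tau)^2$ is a standard part of Levine's method; see Li \cite{Li} for its use in bounding the lifespan of that flow.

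\section{Preliminaries}

Apart from the theorems of Stokes and Sard and the coarea formula, the only geometric fact we need is the following one of Hurwitz \cite{H}. We recall his proof.

\begin{prop}[Hurwitz] \label{prop:H}
A closed $C^1$ curve $\gamma = a+ib$ in $\mathbb{C}$ of length $\ell$, not necessarily simple or regular, satisfies $4\pi \left|\oint b\,da\right| \le \ell^2$.
\end{prop}

\begin{proof}
Reparametrize $\gamma$ as a Lipschitz curve on $[0,2\pi]$ with speed $\ell/2\pi$ almost everywhere. If $c_k$ are its Fourier coefficients, Parseval's identity gives
\[
\Big|\oint b\,da\Big| = \pi \Big|\sum_{k} k|c_k|^2\Big| \le \pi\sum_k k^2|c_k|^2 = \frac12\int_0^{2\pi}|\gamma'|^2 = \frac{\ell^2}{4\pi}. \qedhere
\]
\end{proof}

For $v=(a,b,h) \in C_c^\infty(\R^2,\R^3)$, define the normal vector and the signed volume by
$$
n = (n_1,n_2,n_3) = v_y\wedge v_x, \qquad V(v) = \frac13\int_{\R^2} v\cdot n.
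$$
Then $n_3\,dx\,dy = db\wedge da$. By Stokes' theorem, $\int_{\R^2} n_3=0$, and the trilinear form $\int_{\R^2} h\,db\wedge da$ is alternating in $a,b,h$. Consequently
\begin{equation} \label{eq:V}
V(v) = \int_{\R^2} h\,n_3, \qquad \frac{d}{d\varepsilon}\Big|_{\varepsilon=0} V(v+\varepsilon\phi) = \int_{\R^2}\phi\cdot n \quad \text{for } \phi\in C_c^\infty(\R^2,\R^3).
\end{equation}
In this notation \eqref{eq:wave} reads $u_{tt} = \Delta u + 2n$, and the energy
\begin{equation} \label{eq:E}
E = \frac12\|u_t\|^2 + \frac12\|\nabla u\|^2 - 2V(u)
\end{equation}
is constant in time, since its derivative is $\int_{\R^2} u_t\cdot(u_{tt}-\Delta u-2n)=0$.

Here and below we may differentiate under the integral sign, because the supports in Theorem~\ref{thm:main} are bounded locally uniformly in $t$. Indeed, by Baire's theorem they lie in a fixed disc for all $t$ in some open interval. They then spread with speed at most one in either time direction, by the usual local energy estimate, since $|u_{tt}-\Delta u|\le C|\nabla u|$ on each compact light cone.

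\section{Wave CMC equation}

\subsection{A time-independent estimate}

\begin{lem} \label{lem:main}
If $v \in C_c^\infty(\R^2,\R^3)$ and $V(v)\ge 4\pi/3$, then
$$
\frac12\|\nabla v\|^2 \ge \int_{\R^2}|n| \ge 4\pi.
$$
\end{lem}

\begin{proof}
The first inequality follows from $|n|\le|v_x||v_y|$. For the second, write $v=(w,h)$ with $w=(a,b)$, and set
$$
A(s) = \int_{\{h>s\}} n_3.
$$
This function is bounded, and has compact support because $\int_{\R^2} n_3=0$. By Sard's theorem, for almost every $s$ the set $\{h=s\}$ is a finite union of smooth closed curves bounding $\{h>s\}$. Let $L(s)$ be the sum of the lengths of their images under $w$, counted with multiplicity. Stokes' theorem gives $A(s)=\oint_{\{h=s\}} b\,da$, so Proposition~\ref{prop:H}, applied to each curve, yields
\begin{equation} \label{eq:slice}
4\pi|A(s)| \le L(s)^2.
\end{equation}

We need two identities. For locally absolutely continuous $g$ and Borel $\varphi\ge0$,
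\begin{equation} \label{eq:two}
\int_{\R^2} g(h)\,n_3 = \int_{\R} g'A\,ds, \qquad \int_{\R^2}\varphi(h)\,|(n_1,n_2)| = \int_{\R}\varphi L\,ds.
\end{equation}
The first follows from Fubini's theorem and $\int_{\R^2} n_3=0$, on writing $g(h)=g(s_0)+\int_{s_0}^h g'$ with $s_0<\min h$. The second is the coarea formula, because $|(n_1,n_2)| = |\partial_e w|\,|\nabla h|$ at each point, where $e$ is a unit vector orthogonal to $\nabla h$.

Taking $g(s)=s$ in \eqref{eq:two} and using \eqref{eq:V}, we get $\int_\R A = V(v)\ge 4\pi/3$. Put $A_+=\max(A,0)$ and $m(s)=\int_{-\infty}^s A_+$. Then $I=\{0<m<4\pi/3\}$ is a bounded open interval, and $\int_I A_+=4\pi/3$. Now define $g\colon\R\to[-1,1]$ by
$$
\int_{-1}^{g(s)}\pi(1-r^2)\,dr = \min\Big(m(s),\frac{4\pi}{3}\Big).
$$
The left side is the volume of the part of the unit ball below height $g(s)$. The function $g$ is continuous, nondecreasing, equal to $\pm1$ outside $I$ and locally Lipschitz in $I$. Hence it is absolutely continuous, and
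$$
\pi(1-g^2)\,g' = A_+ \quad\text{almost everywhere in } I.
$$

It follows that
\begin{equation} \label{eq:key}
g'A+\sqrt{1-g^2}\,L \ge 3A_+ \quad\text{almost everywhere in } I.
\end{equation}
Indeed, where $A\le0$ we have $g'=0$, and \eqref{eq:key} is clear. Where $A>0$ we have $g'>0$, and by \eqref{eq:slice} and the arithmetic-geometric mean inequality the left side is at least
$$
g'A+2\sqrt{\pi(1-g^2)A} = \Big(g'+\frac{2}{\sqrt{g'}}\Big)A \ge 3A.
$$
Finally, the Cauchy--Schwarz inequality, \eqref{eq:two} and \eqref{eq:key} give
\begin{align*}
\int_{\R^2}|n| &\ge \int_{\R^2}\Big(g(h)\,n_3+\sqrt{1-g(h)^2}\,|(n_1,n_2)|\Big) \\
&= \int_I\Big(g'A+\sqrt{1-g^2}\,L\Big)\,ds \ge 3\int_I A_+\,ds = 4\pi. \qedhere
\end{align*}
\end{proof}

\subsection{Finite time blow up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:E} and the hypotheses, $2V(u_0) > 4\pi-4\pi/3$, that is, $V(u_0)>4\pi/3$. The continuous function $V(u(t))$ never takes the value $4\pi/3$, for then Lemma~\ref{lem:main} and \eqref{eq:E} would give $E\ge 4\pi-8\pi/3=4\pi/3$. So it stays above that value, and by Lemma~\ref{lem:main},
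$$
\|\nabla u(t)\|^2 - 6E \ge 8\pi-6E = 3\beta \quad\text{for all } t\in[0,T).
$$

Let $Y(t)=\|u(t)\|^2+\beta(t+\tau)^2>0$. Using the equation and then \eqref{eq:E}, we find
\begin{align*}
Y'' &= 2\|u_t\|^2-2\|\nabla u\|^2+12V(u)+2\beta \\
&= 5\|u_t\|^2+\|\nabla u\|^2-6E+2\beta \ \ge\ 5\big(\|u_t\|^2+\beta\big).
\end{align*}
By the Cauchy--Schwarz inequality,
$$
(Y')^2 = 4\Big(\int_{\R^2}u\cdot u_t+\beta(t+\tau)\Big)^2 \le 4Y\big(\|u_t\|^2+\beta\big) \le \frac45\,YY'',
$$
which says that $Y^{-1/4}$ is concave. Our choice of $\tau$ gives $Y(0)=\tau Y'(0)$, so comparison with the tangent line at $t=0$ shows that
$$
0<Y(t)^{-1/4}\le Y(0)^{-1/4}\Big(1-\frac{t}{4\tau}\Big), \qquad 0\le t<T.
$$
Hence $T\le4\tau$. Since $Y(0)\ge\|u_0\|^2$, this also proves \eqref{eq:growth}.
\end{proof}

\end{document}
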